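# The exact distortion of Hausdorff measures under Orlicz–Sobolev maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit necessary and sufficient condition on a Young function $A$ and gauges $\varphi,\psi$ for all $W^{1,A}$ maps to send $\mathcal H^\varphi$-null sets to $\mathcal H^\psi$-null sets. We also decide when sets of finite measure are sent to null sets. This answers both optimality questions of Cianchi, Korobkov and Kristensen. Their gauge is best possible in the supercritical range, but not in general. For example, if $|\nabla u|\in L^n\log^qL$ with $q>n-1$ and $\varphi(r)=r^\alpha$ with $0<\alpha<n$, the best gauge is $r^n\log^q(1/r)$, whereas theirs is $r^n\log^{q-n+1}(1/r)$.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$ and $n'=n/(n-1)$; for $n=1$ see Remark 8. A *Young function* is a convex function $A:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. For an open set $\Omega\subset\mathbb R^n$, the space $W^{1,A}_{\rm loc}(\Omega,\mathbb R^m)$ consists of the weakly differentiable maps $u$ such that, on each compact subset, $A(|\nabla u|/\lambda)$ is integrable for some $\lambda>0$. Here $|\nabla u|$ is the operator norm. We assume throughout that
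$$\int^\infty\Big(\frac t{A(t)}\Big)^{\frac1{n-1}}dt<\infty. \tag{1.1}$$
This is necessary and sufficient for all such maps to have continuous representatives [Ci], which we always use.

A *gauge* is an increasing homeomorphism $h$ of $[0,\infty)$ such that $h(r)/r^n$ is non-increasing. This monotonicity is the normalization used in [CKK], and it is no restriction for subsets of $\mathbb R^n$. It gives $h(\lambda r)\le\lambda^nh(r)$ for $\lambda\ge1$. We write $\mathcal H^h$ and $\mathcal H^h_\infty$ for Hausdorff measure and content. Formulas for gauges and comparisons between them refer to small $r$, and $\approx$ means comparability up to constants.

Fix a gauge $\varphi$ with $\varphi(r)/r^n\to\infty$ as $r\to0$. This excludes only multiples of Lebesgue measure, for which Lusin's condition (N) is known to hold [KKM, CKK]. Call a gauge $\psi$ **admissible** if
$$\mathcal H^\varphi(E)=0\quad\Longrightarrow\quad\mathcal H^\psi(u(E))=0 \tag{1.2}$$
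for all $m$, all $\Omega$, all $u\in W^{1,A}_{\rm loc}(\Omega,\mathbb R^m)$ and all $E\subset\Omega$. Call an admissible $\psi$ **largest** if every admissible gauge is $O(\psi)$.

### 1.2 Previous results

For $A(t)=t^p$ with $p>n$ and $\varphi(r)=r^\alpha$, Kaufman [Ka] proved that $r^{\alpha p/(p+\alpha-n)}$ is admissible and that this exponent is sharp.

For $A(t)\approx t^n\log^qt$ with $q>n-1$ and $\varphi(r)=r^\alpha$, Rajala, Zapadinskaya and Zürcher [RZZ, Theorem 1] proved that $r^n\log^\gamma(1/r)$ is admissible for $\gamma<q-n+1$. They left the sharpness of this range open, and reached $\gamma=q$ for monotone maps. An example of Herron and Koskela, recalled in [RZZ], excludes $\gamma>q+1$.

The best general result known to me is due to Cianchi, Korobkov and Kristensen [CKK, Theorem 3.1]. Let $B$ be the Young function whose conjugate is $\widetilde B(t)=t^{n'}\int_t^\infty\widetilde A(s)s^{-1-n'}ds$. They proved that the gauge $\psi_B$ defined by
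$$\psi_B\big(rB^{-1}(\varphi(r)/r^n)\big)=\varphi(r) \tag{1.3}$$
is admissible, in an $\epsilon$–$\delta$ form. In the example above this gives $\gamma=q-n+1$. They also gave a sufficient condition for sets of finite $\mathcal H^\varphi$ measure to have $\mathcal H^{\psi_B}$-null images [CKK, Theorem 3.4].

In two cases where $\psi_B\approx r^\sigma$, they constructed counterexamples for the gauges $r^\sigma\log^\gamma(1/r)$ with $\gamma>1+\sigma$ [CKK, Theorems 6.1 and 6.2]. They then asked:

1. Can the lower bound $1+\sigma$ on $\gamma$ be removed?
2. Is $\psi_B$ best possible among all gauges, for every $A$ and $\varphi$?

### 1.3 New results

Put
$$a(s)=\frac{A^{-1}(s)}{s^{1/n}},\qquad \beta(S,T)=\Big(\int_S^Ta(s)^{n'}\frac{ds}s\Big)^{1/n'},\qquad \varepsilon(t)=\frac{\psi^{-1}(t)}{t^{1/n}}.$$
The map $\psi\mapsto\varepsilon$ is a bijection from the gauges onto the positive, continuous, non-decreasing functions on $(0,\infty)$.

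**Theorem 1.** *For a gauge $\psi$ the following are equivalent.*

*(a) $\psi$ is admissible.*

*(b) Implication (1.2) holds for all compactly supported $u\in W^{1,A}_{\rm loc}(\mathbb R^n,\mathbb R^n)$ and all compact $E$.*

*(c) There is $C\ge1$ such that, for all small $r$ and all $T>\varphi(r)/r^n$,*
$$\beta\Big(\frac{\varphi(r)}{r^n},T\Big)\le\int_0^{C\varphi(r)}\big(C\varepsilon(t)-a(T)\big)_+\frac{dt}t. \tag{1.4}$$

*(d) For each $m$ there are $C,r_0>0$ such that, for all $u\in W^{1,A}_{\rm loc}(\Omega,\mathbb R^m)$ and all closed cubes $Q\subset\Omega$ of side $r\le r_0$,*
$$\mathcal H^\psi_\infty(u(Q))\le C\Big(\varphi(r)+\int_QA(|\nabla u|)\Big).$$

*(e) For each $m$ there is $C$ such that $\mathcal H^\psi(u(E))\le C\,\mathcal H^\varphi(E)$ for all $u\in W^{1,A}_{\rm loc}(\Omega,\mathbb R^m)$ with $A(|\nabla u|)\in L^1_{\rm loc}$ and all $E\subset\Omega$.*

The next theorem identifies the best constant in (e), up to dimensional factors, when $m\ge n$. For $\kappa,\Lambda>0$, say that $(\mathrm C_{\kappa,\Lambda})$ holds if, for all small $r$ and all $T>S:=\kappa\varphi(r)/(\Lambda r^n)$,
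$$\beta(S,T)\le\int_0^{\kappa\varphi(r)}\big(\Lambda^{1/n}\varepsilon(t)-a(T)\big)_+\frac{dt}t .$$
Let $\kappa_0\in[0,\infty]$ be the infimum of those $\kappa$ for which $(\mathrm C_{\kappa,\Lambda})$ holds with some $\Lambda$.

**Theorem 2.**

*(i) If $\kappa_0<\infty$, $A(|\nabla u|)\in L^1_{\rm loc}$ and $\mathcal H^\varphi(E)<\infty$, then $\mathcal H^\psi(u(E))\le C(n,m)\,\kappa_0\,\mathcal H^\varphi(E)$.*

*(ii) If $0<\kappa<\kappa_0$, there are $u\in W^{1,A}_{\rm loc}(\mathbb R^n,\mathbb R^n)$ with $\int A(|\nabla u|)<\infty$ and a compact set $E$ such that $\mathcal H^\varphi(E)\le C(n)/\kappa$ and $\mathcal H^\psi(u(E))\ge c(n)>0$.*

*In particular, all $W^{1,A}_{\rm loc}$ maps send sets of finite $\mathcal H^\varphi$ measure to $\mathcal H^\psi$-null sets if and only if $\kappa_0=0$.*

Define a gauge $\psi_*$ by $\psi_*^{-1}(t)=t^{1/n}\varepsilon_*(t)$, where
$$\varepsilon_*(\varphi(r))=\sup\{a(s):s\ge\varphi(r)/r^n\}.$$
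If $A(t)/t^n$ is non-decreasing, this is formula (1.3) with $A$ in place of $B$.

**Theorem 3.**

*(i) Every admissible gauge is $O(\psi_*)$.*

*(ii) For every sequence $\rho_l\to0^+$, some admissible $\psi$ satisfies $\psi(\rho_l)\ge\psi_*(\rho_l)/2$ for infinitely many $l$.*

*(iii) A largest admissible gauge exists if and only if $\psi_*$ is admissible, and then $\psi_*$ is one.*

*(iv) If the lower Matuszewska–Orlicz index of $A$ at infinity exceeds $n$, then $\psi_B$ is a largest admissible gauge, for every $\varphi$.*

Near the critical exponent, the gauge $\psi_B$ can be improved.

**Corollary 4.** *Let $A(t)\approx t^n\log^qt$ near infinity, with $q>n-1$, and write $L=\log(1/r)$.*

| | $\varphi$ | $\psi_B$ from [CKK] | sharp gauge $\psi$ |
|---|---|---|---|
| 1 | $r^\alpha L^\tau$, $0<\alpha<n$, $\tau\in\mathbb R$ | $r^nL^{q-n+1}$ | $r^nL^q$ |
| 2 | $r^nL^\tau$, $\tau>0$ | $r^n(\log L)^{q-n+1}$ | $r^n(\log L)^q$ |
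| 3 | $\exp(-L^\theta)$, $1/n'\le\theta<1$ | $r^nL^{(q-n+1)/\theta}$ | $r^nL^{q/\theta}$ |
| 4 | $\exp(-L^\theta)$, $0<\theta<1/n'$ | $r^nL^{(q-n+1)/\theta}$ | $r^nL^{n+(q-n+1)/\theta}$ |
| 5 | $L^{-\tau}$, $\tau>0$ | $r^\sigma$, $\sigma=\frac{n\tau}{q-n+1+\tau}$ | $r^\sigma$ |

*In each row the following hold.*

*(i) If $u\in W^{1,A}_{\rm loc}(\Omega,\mathbb R^m)$ and $\mathcal H^\varphi(E)<\infty$, then $\mathcal H^\psi(u(E))=0$.*

*(ii) If $h$ is a gauge with $h/\psi\to\infty$, there are a compactly supported $u\in W^{1,A}_{\rm loc}(\mathbb R^n,\mathbb R^n)$ and a compact set $E$ with $\mathcal H^\varphi(E)=0$ and $\mathcal H^h(u(E))=\infty$.*

*In rows 1–3, $\psi$ is a largest admissible gauge. In rows 4 and 5, no largest admissible gauge exists.*

So the answer to Question 2 is no. The answer to Question 1 is yes: every $\gamma>0$ works (Section 6).

**Method.** The proofs of [CKK, Theorem 3.1] and [RZZ, Theorem 1(i)] estimate the diameter of $u(Q)$, which is wasteful when $u(Q)$ is long and thin. We estimate its Hausdorff content instead. The idea of working with preimages of balls and covering in the target comes from the study of condition (N); see [MM, KMZ]. We combine it with the isoperimetric inequality and a separate maximal function for each level of the gradient. The counterexamples are nested-cube constructions in the tradition of Cesari and Malý–Martio [Ce, MM], with scales chosen by a stopping rule.

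## 2. Preliminaries

Since $A^{-1}$ is increasing and concave,
$$\lambda^{-1/n}a(s)\le a(\lambda s)\le\lambda^{1/n'}a(s)\qquad(\lambda\ge1). \tag{2.1}$$
By Fubini's theorem and (1.1),
$$\beta(S,\infty)^{n'}=\int_S^\infty\Big(\frac{A^{-1}(s)}s\Big)^{n'}ds=n\int_0^\infty\Big(\frac t{\max\{S,A(t)\}}\Big)^{\frac1{n-1}}dt<\infty. \tag{2.2}$$
Hence $a(s)\to0$ as $s\to\infty$. In particular, $\varepsilon_*$ is finite, positive, continuous and non-decreasing, so $\psi_*$ is a gauge.

Fix $\psi$. A pair $(r,M)$ of positive numbers is **good for $A$** if
$$\beta(M/r^n,T)\le\int_0^M\big(\varepsilon(t)-a(T)\big)_+\frac{dt}t\qquad\text{for all }T>M/r^n. \tag{2.3}$$
A good pair remains good when $M$ is increased.

Replacing $A$ by $\Lambda A$ replaces $a(s)$ by $\Lambda^{-1/n}a(s/\Lambda)$. Thus $(\mathrm C_{\kappa,\Lambda})$ says exactly that $(r,\kappa\varphi(r))$ is good for $\Lambda A$ for all small $r$. Also, condition (c) holds if and only if $(\mathrm C_{\Lambda,\Lambda})$ holds for some $\Lambda\ge1$: take $\Lambda=C^n$ in one direction and $C=\Lambda$ in the other.

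We use the following form of Frostman's lemma [AH, Theorem 5.1.12]. Every compact set $Y\subset\mathbb R^m$ carries a Borel measure $\mu$ such that $\mu(\bar B(y,\rho))\le\psi(\rho)$ for all balls and $\mathcal H^\psi_\infty(Y)\le C(n,m)\mu(Y)$.

For a finite Borel measure $\nu$ on $\mathbb R^m$, put
$$\mathcal M\nu(y)=\sup_{\rho>0}\frac{\nu(\bar B(y,\rho))}{\psi(\rho)}.$$
For $\mu$ as above, the $5r$-covering lemma gives
$$\mu\{\mathcal M\nu>t\}\le5^n\|\nu\|/t. \tag{2.4}$$

In Sections 3 and 4, unspecified constants $C,c$ depend only on $n$.

## 3. The content of the image of a cube

**Proposition 5.** *Let $Q$ be a closed cube of side $r$, and let $u:Q\to\mathbb R^m$ be continuous and of class $W^{1,1}$. If $(r,M)$ is good for $A$, then*
$$\mathcal H^\psi_\infty(u(Q))\le C(n,m)\Big(M+\int_QA(|\nabla u|)\Big).$$

*Proof.* Put $g=|\nabla u|$. Replacing $M$ by $M+\int_QA(g)$, we may assume that $\int_QA(g)\le M$. Let $v=\delta u$, where $\delta=\delta(n)\in(0,1)$ is chosen in Step 4, and let $\mu$ be a Frostman measure on $v(Q)$. Since $\mathcal H^\psi_\infty(u(Q))\le\delta^{-n}\mathcal H^\psi_\infty(v(Q))$, it suffices to prove that $\mu(v(Q))\le4\cdot5^nM$. Suppose this is false.

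**Step 1: a good point in the image.** For $i\ge0$ put
$$S=M/r^n,\qquad s_i=2^iS,\qquad G_i=\{s_i<A(g)\le s_{i+1}\}.$$
Let $\nu$ and $\nu_i$ be the push-forwards under $v$ of the measures $(2S+A(g))\,dx$ and $s_i1_{G_i}\,dx$ on $Q$. Then $\|\nu\|\le3M$ and $\sum_i\|\nu_i\|\le M$. Define numbers
$$\alpha_i=a(s_i),\qquad\Sigma_i=\sum_{l=0}^i\alpha_l^{n'},\qquad\theta_i=(\alpha_i^{n'}/\Sigma_i)^{1/n},$$
and functions
$$p_i=(\mathcal M\nu_i)^{1/n},\qquad F=\sum_{i\ge0}\theta_i^{n-1}(p_i-\theta_i)_+.$$
By (2.4),
$$\int F\,d\mu\le\sum_i\theta_i^{n-1}\int_{\theta_i}^\infty\frac{5^n\|\nu_i\|}{t^n}\,dt\le5^nM,\qquad\mu\{\mathcal M\nu>1\}\le3\cdot5^nM.$$
So there is $y\in v(Q)$ with $F(y)\le1$ and $\mathcal M\nu(y)\le1$. From now on $p_i$ means $p_i(y)$.

We have $\alpha_i\theta_i=\alpha_i^{n'}\Sigma_i^{-1/n}$ and $\alpha_i=\theta_i^{n-1}\Sigma_i^{1/n'}$. Using $p_i\le\theta_i+(p_i-\theta_i)_+$ and (2.1), we obtain, simultaneously for all $J\ge1$,
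$$\sum_{i<J}\alpha_ip_i\le\int_0^{\Sigma_{J-1}}t^{-1/n}dt+\Sigma_{J-1}^{1/n'}F(y)\le(n'+1)\Sigma_{J-1}^{1/n'}\le C\beta(S,s_J). \tag{3.1}$$

**Step 2: isoperimetry.** Let $f=|v-y|$ and $V(\rho)=|\{x\in Q:f(x)\le\rho\}|$. Then $|\nabla f|\le\delta g$. Also $V(\rho)>0$ for $\rho>0$, because $f$ is continuous and has a zero. For $k\ge0$ put
$$M_k=2^{-nk}M,\qquad\rho_k=\psi^{-1}(M_k),\qquad U_k=\{f\le\rho_k\},\qquad T_k=M_k/|U_k|.$$
Since $\psi$ is a gauge, $\rho_{k+1}\le\rho_k/2$. From $\mathcal M\nu(y)\le1$ we get
$$T_k\ge2S,\qquad|U_0|\le|Q|/2,\qquad\int_{U_k}A(g)\le M_k. \tag{3.2}$$

Let $W_k=M_k^{-1/n}V(f)^{-1/n'}$ on $U_k\setminus U_{k+1}$, and $W_k=0$ elsewhere. Put $I_k=\int_QgW_k$. By (3.2) and the relative isoperimetric inequality, the perimeter of $\{f\le\rho\}$ in the interior of $Q$ is at least $cV(\rho)^{1/n'}$ when $\rho\le\rho_0$. The coarea formula therefore gives
$$\int_Q|\nabla f|W_k\ge cM_k^{-1/n}(\rho_k-\rho_{k+1}).$$
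Consequently
$$\varepsilon(M_k)\le C\delta I_k. \tag{3.3}$$

For every measurable $G\subset Q$, the weights satisfy
$$W_k\le\frac{2^{n-1}T_{k+1}^{1/n'}}{M_k},\qquad\int_GW_k\le n\Big(\frac{|G\cap U_k|}{M_k}\Big)^{1/n}. \tag{3.4}$$
The first bound holds because $V(f)\ge|U_{k+1}|$ outside $U_{k+1}$. The second follows from $|\{V(f)\le s\}|\le s$ and the identity $\int_0^\infty\min\{w,t^{-n'}\}\,dt=nw^{1/n}$.

Jensen's inequality and (3.2) give
$$\int_{U_k}g\le|U_k|A^{-1}(T_k)=M_k\,a(T_k)\,T_k^{-1/n'}.$$
Combining this with (3.3) and the first bound in (3.4), we obtain
$$\varepsilon(M_k)\le C\delta\,(T_{k+1}/T_k)^{1/n'}a(T_k). \tag{3.5}$$

**Step 3: summation.** We claim that
$$T_{k+1}\ge2T_k\ \text{ for all }0\le k<K\qquad\Longrightarrow\qquad\sum_{k<K}I_k\le C\beta(S,T_K). \tag{3.6}$$
Choose $J\ge1$ with $s_J\le T_K<s_{J+1}$. We split $\sum_{k<K}I_k$ according to the size of $A(g)$.

On $\{A(g)\le S\}$, the second bound in (3.4) shows that the contribution is at most
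$$nA^{-1}(S)\sum_{k<K}T_k^{-1/n}\le Ca(S).$$

On $\{A(g)>s_J\}$, concavity of $A^{-1}$ gives $g\le A(g)\,a(s_J)s_J^{-1/n'}$. By (3.2) and the first bound in (3.4), the contribution is at most
$$Ca(s_J)s_J^{-1/n'}\sum_{k<K}T_{k+1}^{1/n'}\le Ca(s_J).$$

Now let $0\le i<J$ and put $w=p_i^n/s_i$. The definition of $p_i$ gives $|G_i\cap U_k|\le wM_k$. By (3.4),
$$\int_{G_i}W_k\le C\min\big\{T_k^{-1/n},\ w^{1/n},\ wT_{k+1}^{1/n'}\big\}.$$
Use the first entry when $wT_k\ge1$ and the third when $wT_{k+1}\le1$. Both resulting sums are dominated by geometric series and are at most $Cw^{1/n}$. At most one index $k<K$ remains, and for it we use the second entry. Since $g\le2A^{-1}(s_i)$ on $G_i$, the contribution of $G_i$ is at most
$$CA^{-1}(s_i)w^{1/n}=C\alpha_ip_i.$$

Finally, $a(S)+a(s_J)\le C\beta(S,s_J)$ by (2.1). Together with (3.1), this proves (3.6).

**Step 4: the contradiction.** Because $\varepsilon$ is non-decreasing,
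$$\int_{M_K}^M\varepsilon(t)\frac{dt}t\le n\log2\sum_{k<K}\varepsilon(M_k).$$
By (3.3), (3.5) and (3.6), we can fix $\delta=\delta(n)$ so that both of the following hold:

- If $T_{k+1}\ge2T_k$ for all $k<K$, then $\int_{M_K}^M\varepsilon(t)\,dt/t\le\frac12\beta(S,T_K)$.
- If $T_{K+1}<2T_K$, then $\varepsilon(M_K)\le a(T_K)$.

Suppose there is a first index $K$ with $T_{K+1}<2T_K$. For $T=T_K>S$, the integrand in (2.3) vanishes on $(0,M_K]$. So (2.3) gives $0<\beta(S,T_K)\le\frac12\beta(S,T_K)$, which is impossible.

If there is no such index, then $\int_0^M\varepsilon(t)\,dt/t\le\frac12\beta(S,\infty)$. Letting $T\to\infty$ in (2.3) gives $\beta(S,\infty)\le\frac12\beta(S,\infty)$, which contradicts (2.2). ∎

## 4. The counterexamples

For integers $j,k$ we now write
$$a_j=a(2^{nj})=2^{-j}A^{-1}(2^{nj}),\qquad\rho_k=\psi^{-1}(2^{-nk}),\qquad\varepsilon_k=\varepsilon(2^{-nk})=2^k\rho_k.$$
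The sequence $\varepsilon_k$ is non-increasing.

**Lemma 6.** *For integers $j_0<J$ there are numbers $b_i\ge0$, $j_0\le i<J$, such that*
$$\sum_{j_0\le i<J}2^{-ni}A(2^ib_i)\le1,\qquad\Big(\sum_{j_0\le j<J}a_j^{n'}\Big)^{1/n'}\le4\sum_{j_0\le i<J}b_i+8a_J.$$
*In particular, $b_i\le a_i$.*

*Proof.* Throughout the proof, $j$ ranges over $[j_0,J)$. Put
$$Z=\Big(\sum_ja_j^{n'}\Big)^{1/n'},\qquad\theta_j=(a_j/Z)^{1/(n-1)},\qquad\lambda_j=A^{-1}(2^{nj}).$$
Then $\sum\theta_j^n=1$ and $\sum a_j\theta_j=Z$. Choose the integer $i(j)\ge j$ with $2^{-i(j)}\le2^{-j}\theta_j<2^{1-i(j)}$. For $i\ge j_0$ put
$$b_i=2^{-i}\max\{\lambda_j:i(j)=i\},$$
where $\max\emptyset=0$. Then
$$\sum_i2^{-ni}A(2^ib_i)\le\sum_j2^{-ni(j)}2^{nj}\le\sum_j\theta_j^n=1.$$

Note that $(2^{-j}\theta_j)^{n-1}=2^{-nj}\lambda_j/Z$. So if $j<j'$ and $i(j)=i(j')$, then $2^{-nj}\lambda_j\le2^{n-1}2^{-nj'}\lambda_{j'}$, and hence $\lambda_j\le\lambda_{j'}/2$. It follows that $\sum_{j:\,i(j)=i}\lambda_j\le2^{i+1}b_i$. Therefore
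$$Z=\sum_j\lambda_j2^{-j}\theta_j\le2\sum_j\lambda_j2^{-i(j)}\le4\sum_{i\ge j_0}b_i.$$
Finally, $\sum_{i\ge J}b_i\le\sum_{i\ge J}2^{-i}A^{-1}(2^{nJ})=2a_J$. ∎

**Proposition 7.** *Suppose that $\Lambda_l\to\infty$, $M_l\to0$, $M_l/r_l^n\to\infty$, and that for each $l$ the pair $(r_l,M_l)$ is not good for $\Lambda_lA$. Then there are a continuous, compactly supported $u\in W^{1,1}(\mathbb R^n,\mathbb R^n)$ and a compact set $E$ such that*
$$\int A(|\nabla u|)<\infty,\qquad\mathcal H^\psi(u(E))\ge c,\qquad\mathcal H^\varphi(E)\le C\limsup_l\frac{\varphi(r_l)}{M_l}.$$

*Proof.* **Step 1: the data of one stage.** Fix $l$ and drop it from the notation. In this step $a$, $a_j$ and $\beta$ refer to the Young function $A_l=\Lambda_lA$. Put $S=M/r^n$, and choose $T>S$ for which (2.3) fails. Define integers $k_0$ and $j_0<J$ by
$$2^{-n(k_0-1)}\le M<2^{-n(k_0-2)},\qquad2^{nj_0}\le S<2^{n(j_0+1)},\qquad2^{n(J-1)}<T\le2^{nJ}.$$
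Then
$$2^{nk_0}\le4^n/M,\qquad2^{-k_0-j_0}\le r. \tag{4.1}$$
By (2.1), $a(T)\le2a_J$ and $\beta(S,T)\le C(\sum_{j_0\le j<J}a_j^{n'})^{1/n'}$. Take the numbers $b_i$ from Lemma 6 applied to $A_l$. Since $\varepsilon\ge\varepsilon_k$ on $[2^{-nk},2^{-n(k-1)}]$, the failure of (2.3) gives
$$\sum_{k\ge k_0}(\varepsilon_k-2a_J)_+\le C_1\Big(\sum_{j_0\le i<J}b_i+a_J\Big) \tag{4.2}$$
for some $C_1=C_1(n)\ge1$.

Put $D=8C_1$. Let $K$ be the least $k\ge k_0$ with $\varepsilon_k\le Da_J$. It exists because the series in (4.2) converges. Then
$$\frac2D\sum_{k_0\le k<K}\varepsilon_k\le\sum_{j_0\le i<J}b_i. \tag{4.3}$$
This is trivial if $K=k_0$. Otherwise it follows from (4.2), because $\varepsilon_k-2a_J\ge\varepsilon_k/2$ for $k_0\le k<K$, and $C_1a_J\le\varepsilon_{k_0}/8$.

We write $k_0^l,j_0^l,K^l,J^l$ when the stage needs to be specified. Since $k_0^l,j_0^l\to\infty$, we may pass to a subsequence such that
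$$\sum_l\Lambda_l^{-1}<\infty,\qquad k_0^1\ge1,\quad j_0^1\ge2,\qquad k_0^{l+1}>K^l,\quad j_0^{l+1}\ge J^l+2. \tag{4.4}$$

**Step 2: three moves.** A *state of type $(k,j)$* consists of $2^{nk}$ pairwise disjoint closed cubes $P$ of side $2^{-k-j}$ and a Lipschitz map $v:\mathbb R^n\to\mathbb R^n$. We require that $v$ equal a constant $y_P$ on each $P$, and that the cubes
$$P^*=y_P+[0,\rho_k]^n$$
have disjoint interiors. The cubes $P$ have total volume $2^{-nj}$.

*Shrinking* passes from $(k,j)$ to $(k,j')$ for any $j'\ge j$. It replaces each $P$ by the concentric cube of the required size and leaves $v$ unchanged.

The other two moves increase $k$ to some $k'$ and have a common form. Put $N=2^{k'-k}$. Each $P$ is replaced by disjoint subcubes $P_\omega$, $\omega\in\{0,\dots,N-1\}^n$. The map $v$ is replaced by $v+w$, where $w$ is Lipschitz, takes values in $[0,\rho_k]^n$, vanishes outside the interiors of the cubes $P$, and satisfies
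$$w=\rho_k\omega/N\quad\text{on }P_\omega.$$
Since $\rho_{k'}\le\rho_k/N$, the cube $P_\omega^*$ lies in the *cell*
$$y_P+\rho_k\omega/N+[0,\rho_k/N]^n\subset P^*.$$
The cells have disjoint interiors, so the result is again a state. Put $D'=4\sqrt n\,D$. The *cost* of such a move in stage $l$ is $\int A_l(|\nabla w|/D')$.

*Splitting* passes from $(k,j)$ to $(k+1,j')$, provided that $j_0\le j<j'\le J$ and
$$b:=\sum_{j\le i<j'}b_i\ge\varepsilon_k/D.$$
Divide $P$ into $2^n$ congruent cubes $P^j_\omega$, $\omega\in\{0,1\}^n$. Let $P_\omega^i$ be the cube concentric with $P^j_\omega$ of side $2^{-k-1-i}$, and put $P_\omega=P_\omega^{j'}$. On $P^j_\omega$ put $w=\eta\,\rho_k\omega/2$. Here $\eta$ is a function of the sup-norm distance to the centre. It vanishes on $\partial P_\omega^j$, increases affinely by $b_i/b$ across each shell $P^i_\omega\setminus P^{i+1}_\omega$, and equals $1$ on $P_\omega$.

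The $i$-th shell has thickness $2^{-k-3-i}$, so on it
$$|\nabla w|\le\tfrac12\sqrt n\,\rho_k\,2^{k+3+i}\,b_i/b\le D'2^ib_i.$$
All the $i$-th shells together have volume at most $2^{-ni}$. Hence the cost is at most $\sum_{j\le i<j'}2^{-ni}A_l(2^ib_i)$.

*Spreading* passes from $(k,j)$ to $(k',j+2)$ for any $k'>k$. Let $\ell=2^{-k-j}$. Divide the concentric cube $\frac12P$ into $N^n$ congruent cubes, indexed by $\omega$ according to their position. Let $P_\omega$ be their concentric halves, which have side $\ell/(4N)$. Then
$$\operatorname{dist}(P_\omega,P_{\omega'})\ge\frac{|\omega-\omega'|\,\ell}{4N},\qquad\operatorname{dist}(P_\omega,\partial P)\ge\frac\ell4.$$
So the prescribed values of $w$ on $\partial P\cup\bigcup_\omega P_\omega$ have Lipschitz constant at most $4\sqrt n\rho_k/\ell=4\sqrt n\,2^j\varepsilon_k$. Extend them to $P$ with the same constant by Kirszbraun's theorem, and compose with the nearest-point projection onto $[0,\rho_k]^n$. If $\varepsilon_k\le Da_j$, the cost is at most $2^{-nj}A_l(2^ja_j)=1$, whatever $k'$ is.

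**Step 3: the order of the moves.** Start with the unit cube and $v=0$, a state of type $(0,0)$. Spread and then shrink to reach type $(k_0^1,j_0^1)$.

Stage $l$ starts from type $(k_0,j_0)=(k_0^l,j_0^l)$. During the stage we maintain the conditions
$$k_0\le k\le K,\qquad j_0\le j\le J,\qquad\sum_{j\le i<J}b_i\ge\frac2D\sum_{k\le p<K}\varepsilon_p. \tag{4.5}$$
They hold initially by (4.3). At a state of type $(k,j)$ there are two cases.

- Suppose $\varepsilon_k\le Da_i$ for some $i\in[j,J]$. Shrink to $(k,i)$, spread to $(k_0^{l+1},i+2)$, and shrink to $(k_0^{l+1},j_0^{l+1})$. This is possible by (4.4), costs at most $1$, and ends the stage.
- Otherwise $k<K$, and $b_i\le a_i<\varepsilon_k/D$ for $j\le i<J$. By (4.5) there is a least $j'\le J$ with $\sum_{j\le i<j'}b_i\ge\varepsilon_k/D$. This sum is at most $2\varepsilon_k/D$. Split to $(k+1,j')$. Then (4.5) still holds.

The stage ends after at most $K-k_0$ splittings. They use disjoint sets of indices $i$, so by Lemma 6 the whole stage costs at most $2$.

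**Step 4: the limit.** Let $U$ be the sum of all the increments $w$. Let $E$ be the intersection, over all states, of the union of their cubes. The series for $U$ converges uniformly, since $\sum\rho_k<\infty$.

The gradient of an increment vanishes almost everywhere outside the old cubes and on the new cubes. So the gradients of different increments are carried by disjoint sets. The initial spreading is Lipschitz, and stage $l$ contributes at most $2/\Lambda_l$ to $\sum_w\int A(|\nabla w|/D')$. This sum is therefore finite. Since $A$ grows at least linearly and all increments vanish outside the unit cube, the series for $U$ also converges in $W^{1,1}$. Thus $u=U/D'$ is continuous and compactly supported, and $\int A(|\nabla u|)<\infty$.

By (4.1), $E$ is covered for each $l$ by at most $4^n/M_l$ cubes of side at most $r_l$, and $r_l\to0$. This gives the stated bound for $\mathcal H^\varphi(E)$.

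Let $\mu$ be the probability measure on $E$ that gives equal mass to the cubes of each state. For every such cube $P$ we have $U(E\cap P)\subset P^*$, because the starred cubes are nested. Let $X\subset\mathbb R^n$ be a closed set of diameter $d\in(0,\rho_0)$. Choose the move $k\to k'$ with $\rho_{k'}\le d<\rho_k$. The set $X$ meets at most $C(1+(dN/\rho_k)^n)$ cells of that move. Hence
$$\mu(U^{-1}(X))\le C2^{-nk'}\big(1+(dN/\rho_k)^n\big)=C\big(\psi(\rho_{k'})+(d/\rho_k)^n\psi(\rho_k)\big)\le C\psi(d).$$
The same bound is trivial for $d\ge\rho_0$, and follows for $d=0$ by enlarging $X$. The mass distribution principle gives $\mathcal H^\psi(U(E))\ge c$. Therefore $\mathcal H^\psi(u(E))\ge c(D')^{-n}$. ∎

## 5. Proofs of Theorems 1 and 2

**A covering argument.** Suppose that $A(|\nabla u|)\in L^1_{\rm loc}(\Omega)$ and that
$$\mathcal H^\psi_\infty(u(Q))\le K_1\varphi(\ell(Q))+K_2\int_QA(|\nabla u|) \tag{5.1}$$
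for all closed cubes $Q\subset\Omega$ of sufficiently small side $\ell(Q)$. We claim that
$$\mathcal H^\psi(u(E))\le3^nK_1\mathcal H^\varphi(E)\qquad(E\subset\Omega). \tag{5.2}$$

We may assume that $\mathcal H^\varphi(E)<\infty$. By continuity of $\mathcal H^\psi$ along increasing unions, we may also assume that $E\Subset\Omega$. A set of diameter $d>0$ is covered by $3^n$ dyadic cubes of side at most $d$. So for each small $\eta>0$ we can cover $E$ by non-overlapping dyadic cubes $Q_i$ that meet $E$, have side at most $\eta$, and satisfy
$$\sum_i\varphi(\ell(Q_i))\le3^n\mathcal H^\varphi(E)+\eta.$$
Their total volume is at most $(3^n\mathcal H^\varphi(E)+\eta)\,\eta^n/\varphi(\eta)$, which tends to $0$ with $\eta$. By uniform continuity, $\sup_i\operatorname{diam}u(Q_i)\to0$ as well. The content of $u(Q_i)$ can be computed using covers by subsets of $u(Q_i)$. Summing (5.1) and letting $\eta\to0$ therefore proves (5.2).

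If $(\mathrm C_{\kappa,\Lambda})$ holds, then Proposition 5, applied to $\Lambda A$ with $M=\kappa\varphi(r)$, gives (5.1) with
$$K_1=C(n,m)\kappa,\qquad K_2=C(n,m)\Lambda. \tag{5.3}$$

**Proof of Theorem 1.** Condition (c) gives $(\mathrm C_{\Lambda,\Lambda})$ for some $\Lambda$, and hence (d) by (5.3). The implication (d)⇒(e) is (5.2). For (e)⇒(a), exhaust $\Omega$ by relatively compact open sets and apply (e) to a suitable multiple $u/\lambda$ on each. The implication (a)⇒(b) is trivial.

Suppose that (c) fails. Then $(\mathrm C_{l,l})$ fails for every $l\in\mathbb N$. So we can choose $r_l$ such that $M_l:=l\varphi(r_l)\le1/l$ and $(r_l,M_l)$ is not good for $lA$. Proposition 7 gives $u$ and $E$ with $\mathcal H^\varphi(E)=0$ and $\mathcal H^\psi(u(E))>0$. Thus (b) fails. ∎

Both $\epsilon$–$\delta$ conclusions of [CKK, Theorem 3.1] therefore hold for every admissible gauge. The one for measures follows from (e) by scaling. The one for contents follows by summing (d), since a set of small $\varphi$-content is covered by non-overlapping cubes for which the sides, the total volume and $\sum\varphi(\ell(Q_i))$ are all small.

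**Proof of Theorem 2.** Part (i) follows from (5.2) and (5.3) by taking the infimum over $\kappa$.

If $0<\kappa<\kappa_0$, then $(\mathrm C_{\kappa,l})$ fails for every $l$. So there are $r_l\to0$ such that $(r_l,\kappa\varphi(r_l))$ is not good for $lA$. Proposition 7 gives (ii).

The last assertion follows from (i) and (ii), after localizing and scaling $u$ as above. ∎

## 6. Optimal gauges

**Proof of Theorem 3.** (i) Let $\psi$ be admissible. The left side of (1.4) is positive, so $a(T)<C\varepsilon(C\varphi(r))$ for all $T>\varphi(r)/r^n$. Hence, for small $t$,
$$\varepsilon_*(t)\le C\varepsilon(Ct). \tag{6.1}$$
This gives $\psi_*^{-1}(t)\le C\psi^{-1}(Ct)$. Taking $t=\psi_*(\rho)$, we get $\psi(\rho)\le C^n\psi(\rho/C)\le C^{n+1}\psi_*(\rho)$.

(ii) Put $t_l=\psi_*(\rho_l)$ and $e_l=\varepsilon_*(t_l)$. Define $b$ by $b(\varphi(r))=\beta(\varphi(r)/r^n,\infty)$. This function is non-decreasing, and $b(t)\to0$ as $t\to0$. Pass to a subsequence such that $t_{l+1}<t_l/2$ and
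$$b(t)\le e_l\log(2t/t_{l+1})\qquad(t_{l+1}\le t\le t_l).$$
To arrange this, first choose $t'>0$ with $b(t')\le e_l\log2$. Then take $t_{l+1}$ so small that $b(t_l)\le e_l\log(2t'/t_{l+1})$.

Let $\varepsilon$ be a continuous non-decreasing function equal to $e_l$ on each interval $[t_{l+1},t_l/2]$, and let $\psi$ be the corresponding gauge. If $t=\varphi(r)\in[t_{l+1},t_l]$ and $T>\varphi(r)/r^n$, then $a(T)\le e_l$. Hence
$$\int_0^{2t}\big(2\varepsilon(s)-a(T)\big)_+\frac{ds}s\ge e_l\log(2t/t_{l+1})\ge b(t).$$
So (1.4) holds with $C=2$, and $\psi$ is admissible. Finally, $\psi^{-1}(t_l/2)=(t_l/2)^{1/n}e_l\le\rho_l$, which means that $\psi(\rho_l)\ge\psi_*(\rho_l)/2$.

(iii) If $\psi_*$ is admissible, it is largest by (i). Conversely, let $h$ be a largest admissible gauge. By (ii), there is no sequence $\rho_l\to0$ with $\psi_*(\rho_l)/h(\rho_l)\to\infty$. So $\psi_*=O(h)$, and $\psi_*$ is admissible.

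(iv) Under the index condition, $A^{-1}\approx B^{-1}$ near infinity [CKK, Section 2.2]. Moreover, $B(t)/t^n$ is non-decreasing [CKK, proof of Lemma 4.2], so $B^{-1}(s)s^{-1/n}$ is non-increasing. Hence $\psi_*^{-1}\approx\psi_B^{-1}$, and so $\psi_*\approx\psi_B$. Since $\psi_B$ is admissible, (i) completes the proof. ∎

**Proof of Corollary 4.** The column $\psi_B$ follows from (1.3) and $B(t)\approx t^n\log^{q-n+1}t$ [CKK, Example 3.9]. Put
$$x=\log(\varphi(r)/r^n),\qquad z=\log(1/\varphi(r)).$$
We have $a(s)\approx(\log s)^{-q/n}$ for large $s$, so $\varepsilon_*(\varphi(r))\approx x^{-q/n}$. For fixed $\kappa,\Lambda$, small $r$ and $T>S=\kappa\varphi(r)/(\Lambda r^n)$,
$$a(T)\le C_0x^{-q/n},\qquad C_0^{-1}x^{(n-1-q)/n}\le\beta(S,\infty)\le C_0x^{(n-1-q)/n}. \tag{6.2}$$
The constant $C_0$ does not depend on $\kappa$ or $\Lambda$.

It follows that $\kappa_0=0$ provided that, for each $\kappa>0$ and all small $r$, there is an interval $I\subset(0,\kappa\varphi(r)]$ with
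$$\min_I\varepsilon\ge c\,x^{-q/n},\qquad\int_I\varepsilon(t)\frac{dt}t\ge c\,x^{(n-1-q)/n}, \tag{6.3}$$
where $c>0$ is independent of $r$. Indeed, take $\Lambda^{1/n}=2C_0/c$. Then $\Lambda^{1/n}\varepsilon-a(T)\ge\frac12\Lambda^{1/n}\varepsilon$ on $I$, and $(\mathrm C_{\kappa,\Lambda})$ follows.

*Rows 1–3.* Here $x\approx z$, $x\approx\log z$ and $x\approx z^{1/\theta}$ respectively. In each case the listed gauge $\psi$ is comparable to $\psi_*$, and $z\ge cx^{1/n'}$. On $I=[\varphi(r)^3,\varphi(r)^2]$ we have $\varepsilon\approx x^{-q/n}$ and $\int_Idt/t=z$. So (6.3) holds.

*Row 4.* Here $z\approx x^\theta$, and
$$\varepsilon(t)\approx(\log(1/t))^{-1-\frac{q-n+1}{n\theta}}.$$
On the same interval $I$ we have $\varepsilon\approx z^{-1}x^{(n-1-q)/n}$. Since $\theta<1/n'$, both parts of (6.3) hold.

*Row 5.* Here $\varphi(r)\approx x^{-\tau}$ and $\varepsilon(t)=t^{(q-n+1)/(n\tau)}$. On $I=[\kappa\varphi(r)/2,\kappa\varphi(r)]$ we have $\varepsilon\approx x^{(n-1-q)/n}$, with constants depending on $\kappa$. Again (6.3) holds.

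Theorem 2 now gives (i) in all rows. In rows 1–3, $\psi$ is largest by Theorem 3(i).

Next we show that no gauge $h$ with $h/\psi\to\infty$ is admissible. Only rows 4 and 5 remain. In these rows the formulas for $\varepsilon$ give, for each fixed $C$,
$$\int_0^{C\varphi(r)}\varepsilon(t)\frac{dt}t=O\big(x^{(n-1-q)/n}\big).$$
For each $\delta\in(0,1)$ and small $\rho$ we have $h(\delta\rho)\ge\delta^nh(\rho)\ge\psi(\rho)$, so $h^{-1}=o(\psi^{-1})$. Hence the right side of (1.4) for $h$ is $o(x^{(n-1-q)/n})$, uniformly in $T$. By (6.2), inequality (1.4) fails for small $r$ and large $T$.

In rows 4 and 5, $\psi_*$ is comparable to $r^nL^{q/\theta}$ and $r^{n\tau/(q+\tau)}$ respectively. Thus $\psi_*/\psi\to\infty$, and $\psi_*$ is not admissible. By Theorem 3(iii), no largest admissible gauge exists.

To prove (ii), note that the gauge $h_1=\sqrt{h\psi}$ satisfies $h_1/\psi\to\infty$, so it is not admissible. Theorem 1 gives $u$ and a compact set $E$ with $\mathcal H^\varphi(E)=0$ and $\mathcal H^{h_1}(u(E))>0$. Since $h/h_1\to\infty$, we conclude that $\mathcal H^h(u(E))=\infty$. ∎

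**Answer to Question 1.** Theorem 6.2 of [CKK] concerns row 5. Their Theorem 6.1 concerns $A(t)=t^p$ and $\varphi(r)=r^\alpha$, where the last paragraph of the proof applies by Theorem 3(iv). In both cases, for every $\gamma>0$, we obtain a compact $\mathcal H^\varphi$-null set whose image has infinite measure for the gauge $r^\sigma\log^\gamma(1/r)$. Adjoining any compact set of positive finite $\mathcal H^\varphi$ measure gives their two statements for all $\gamma>0$.

**Remark 8 (the case $n=1$).** Here [CKK] assumes $A(t)/t\to\infty$ and takes $B=A$, so $\psi_B=\psi_*$. This gauge is again largest. If $\psi\ne O(\psi_*)$, then (6.1) fails for each $C=l$ at arbitrarily small $t=\varphi(r_l)$. Take $M_l=l\varphi(r_l)\le1/l$ and $A_l=lA$. Since $a$ is non-increasing when $n=1$, we get $\varepsilon_{k_0}\le a_{j_0}$ in the notation of Proposition 7. Steps 2–4 of its proof then apply with $D=1$, $K=k_0$ and $J=j_0$, without any splitting. They show that $\psi$ is not admissible.
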